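\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\bn{\mathbb{N}}
\def\bz{\mathbb{Z}}
\def\bq{\mathbb{Q}}
\DeclareMathOperator{\ara}{ara}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\adj}{adj}
\def\demo{\noindent{\bf Proof. }}
\def\qed{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\begin{document}
\begin{center}
{\bf CUSPIDAL PROJECTIONS AND THE RADICALS OF LATTICE IDEALS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
To an affine algebraic set $X$ we attach the largest difference $\gamma(X)$ between the number of variables and the number of equations in a set-theoretic description of $X$. We prove that in characteristic zero $\gamma(X)\ge\gamma(\hat X)$ for every finite bijective morphism $\hat X\to X$. Hence, in every dimension, a finite injective image of a complete intersection becomes a set-theoretic complete intersection when enough variables are adjoined. In positive characteristic this follows from the Frobenius map; here it is deduced from one universal toric variety. As an application, every submonoid of $\bn^n$ with finite complement has a generating set whose toric ideal is a set-theoretic complete intersection. Finally we give families in which the bound is attained, and one in which $A$-homogeneous polynomials cannot attain it.
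\end{abstract}

\section{Introduction}

Let $K$ be an algebraically closed field. The {\em arithmetical rank} $\ara(I)$ of an ideal $I\subset K[x_1,\dots,x_m]$ is the least number of polynomials that generate an ideal with the same radical as $I$. If it equals the height $h(I)$, then $I$ and its zero set are called {\em set-theoretic complete intersections}. For a family $A$ of vectors ${\bf a}_1,\dots,{\bf a}_m\in\bz^n$, the {\em toric ideal} $I_A$ is the kernel of the map $x_i\mapsto{\bf t}^{{\bf a}_i}$. Allowing only $A$-homogeneous polynomials, or only binomials, gives the numbers $\ara_A$ and $\mathrm{bar}$, and
$$h(I_A)\le\ara(I_A)\le\ara_A(I_A)\le\mathrm{bar}(I_A).$$
Katsabekis, Morales and Thoma \cite{KMT} proved lower bounds for the last two numbers, and showed that they can be far larger than $\ara(I_A)$. They concluded that one needs a better understanding of non-homogeneous equations. This article gives a general construction of such equations.

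In characteristic $p>0$ many of the known upper bounds come from one observation: adjoining a $p$-th root to a ring costs one variable and one equation. It lies behind the theorems on curves of Cowsik and Nori \cite{CN}, Ferrand \cite{F}, Hartshorne \cite{H} and Moh \cite{Moh}. It also lies behind the theorem of Barile, Morales and Thoma on simplicial toric varieties \cite{BMT1}. To state it in general, let $\gamma(X)$ be the largest value of $m-\ara(I(X))$ over all closed embeddings $X\subset K^m$. A power of the Frobenius map factors through any finite bijective morphism $\hat X\to X$, and therefore $\gamma(X)=\gamma(\hat X)$ in characteristic $p$.

In characteristic zero this argument is not available, and the published results on toric ideals deal with special families; see the survey \cite{D}. Binomials are of no help, since then $\mathrm{bar}(I_A)=h(I_A)$ holds only for complete intersections \cite{BMT2}. Our main result, Theorem 4.3, is the following.

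\medskip\noindent{\bf Main Theorem.} {\em Let $K$ have characteristic zero and let $\hat X\to X$ be a finite bijective morphism of affine algebraic sets. Then $\gamma(X)\ge\gamma(\hat X)$. In particular, if $\hat X$ is a set-theoretic complete intersection and $X\subset K^m$, then $X\times\{0\}\subset K^{m+e}$ is a set-theoretic complete intersection for all large $e$.}
\medskip

There is no hypothesis on the dimension, the singular locus or the depth of $X$. For instance, every singularity whose normalization is smooth and bijective is the underlying reduced space of a complete intersection singularity. For toric ideals, let $A$ generate a submonoid of $\bn^n$ which misses exactly $\delta$ points. If any $7\delta$ elements of the monoid are appended to $A$, the toric ideal becomes a set-theoretic complete intersection. This holds although the ring has depth one as soon as $\delta\geq1$.

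The theorem has two limitations. The additional variables are needed in our proof, so we do not determine the arithmetical rank in a prescribed minimal embedding. We also do not prove the opposite inequality $\gamma(X)\le\gamma(\hat X)$.

The proof reduces everything to the toric varieties
$$P_r=\{(s^2,s^3,x_1,\dots,x_r,sx_1,\dots,sx_r)\}\subset K^{2r+2}.$$
We realize $P_r$ as a hypersurface section of a larger variety, define that variety with one equation more than its codimension, and perturb the equations until only the section is left. Several ingredients have precedents. Definitions with one surplus equation go back to Eliahou \cite{E} and to \cite{BMT1}. The surplus equation comes from the familiar passage from generators of $I/I^2$ to generators of $I$, see \cite{MK}. Our triangular systems are in the spirit of Schmitt and Vogel \cite{SV}. The idea of perturbing equations that have a common factor was suggested by an example of Lyubeznik, Singh and Walther \cite[Section 8]{LSW}.

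Section 2 collects the basic facts about $\gamma$. Section 3 develops the perturbation method. Section 4 applies it twice to $P_r$ and deduces the Main Theorem. Section 5 treats toric ideals: it gives families where the bound is the exact value, and shows that the equations of $P_r$ cannot be chosen $A$-homogeneous.

\section{Basics on the arithmetical rank}

From now on $K$ is algebraically closed of characteristic zero, all rings are Noetherian, and algebraic sets are non-empty and carry their reduced structure. For $X\subset K^m$ we write $\ara(X)$ for $\ara(I(X))$, and $X\times0_e$ for $X\times\{0\}\subset K^{m+e}$.

\begin{definition}
We denote by $\gamma(X)$ the maximum of $m-\ara(X')$, taken over all $m$ and all algebraic sets $X'\subset K^m$ isomorphic to $X$.
\end{definition}

By Krull's theorem $\gamma(X)\le\dim X$. Equality means that $X$ is isomorphic to a set-theoretic complete intersection. Any embedding computes $\gamma$ after variables are adjoined.

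\begin{lemma}
If $X\subset K^m$, then $\ara(X\times0_e)=m+e-\gamma(X)$ for all large $e$.
\end{lemma}
\demo Let $X'\subset K^n$ be isomorphic to $X$ and defined by $n-\gamma(X)$ equations. Extend the isomorphism and its inverse to polynomial maps $\varphi:K^n\to K^m$ and $\psi:K^m\to K^n$. The set
$$\{(\varphi(x'),x')\mid x'\in X'\}=\{(x,\psi(x))\mid x\in X\}$$
is defined by $m+n-\gamma(X)$ equations. The automorphism $(x,x')\mapsto(x,x'-\psi(x))$ takes it to $X\times0_n$. Each further variable needs at most one further equation. The other inequality holds by definition. \qed

In characteristic zero a bijective morphism of varieties is birational. So a finite bijective morphism induces a bijection on prime ideals and isomorphisms on all residue fields. Such an extension of rings is called subintegral, and the structure theorem of Swan gives the following.

\begin{theorem}[{\cite[Section 2]{Sw}}]
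If $\hat X\to X$ is finite and bijective, then $K[\hat X]=K[X][s_1,\dots,s_\delta]$, where $s_i^2,s_i^3\in K[X][s_1,\dots,s_{i-1}]$ for every $i$.
\end{theorem}

The standard topological bound, compare \cite{BS}, will be used only in Section 5.

\begin{lemma}
If the \'etale cohomology group with compact supports $H^i_c(X,\bz/l)$ is non-zero for some prime $l$, then $\gamma(X)\le i$.
\end{lemma}
\demo Let $X\subset K^m$ be defined by $r$ equations. Its complement $U$ is a union of $r$ affine open sets, so $H^j(U,\bz/l)=0$ for $j\ge m+r$. By duality $H^j_c(U,\bz/l)=0$ for $j\le m-r$. The exact sequence $H^i_c(K^m)\to H^i_c(X)\to H^{i+1}_c(U)$ now gives $H^i_c(X,\bz/l)=0$ for $i<m-r$. \qed

\section{Obstructed pairs}

\begin{definition}
A pair $(f,G)$ of elements of a ring $C$ is {\em obstructed} if there are polynomials $\tilde f,\tilde G\in C[\rho]$ with constant terms $f,G$, such that the ideal $(\tilde f,\tilde G)$ contains a power of $\rho$.
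\end{definition}

Thus the two equations have a deformation with no zeros for $\rho\ne0$. The next lemma shows that, if this happens away from a hypersurface, we can intersect with the hypersurface without using another equation.

\begin{lemma}
Let $\phi$ belong to the Jacobson radical of a ring $T$. Let $f,G\in T$, and let $I$ be an ideal with $\rad(I)=\rad(f,G)$. Suppose that $(f,G)$ is obstructed in $C=(1+IT_\phi)^{-1}T_\phi$. Then there are $f'\equiv f$ and $G'\equiv G$ modulo $\phi^2T$ such that $\rad(f',G')=\rad(f,G,\phi)$.
\end{lemma}
\demo Take $\tilde f,\tilde G\in C[\rho]$ as in the definition. Replace $\rho$ by $\omega\rho$, where $\omega\in1+IT_\phi$ is a common denominator of their coefficients. We may then assume that $\tilde f,\tilde G\in T_\phi[\rho]$, and that $\omega'\rho^e\in(\tilde f,\tilde G)$ for some $e$ and some $\omega'\in1+IT_\phi$. Since $\omega'$ is invertible modulo $(f,G)$, there is $H\in T_\phi[\rho]$ with
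$$\rho^e(1+\rho H(\rho))\in(\tilde f,\tilde G).$$
For large $\mu$, the three elements $\tilde f(\phi^\mu)-f$, $\tilde G(\phi^\mu)-G$ and $\phi^\mu H(\phi^\mu)$ come from $\phi^2T$. Let $f'\in f+\phi^2T$ and $G'\in G+\phi^2T$ map to $\tilde f(\phi^\mu)$ and $\tilde G(\phi^\mu)$. The elements of $1+\phi^2T$ are units, so $f',G'$ generate the unit ideal of $T_\phi$. Therefore $\phi\in\rad(f',G')$, and the lemma follows. \qed

\begin{lemma}
Let $C$ be a $\bq$-algebra, let $y$ belong to its Jacobson radical, and let $t,u,v\in C$, with $u,v$ invertible modulo $(t,y)$. Let $B,d$ be positive integers, and put $\ell=ut+vy^d$ and $j=Bd+1$. Suppose that, modulo $(t,y)$, the element $u^{B-1}v^{-B}$ is the product of a unit of $C$ and a $j$-th power. Then the pair $(yt^B,y\ell)$ is obstructed.
\end{lemma}
\demo Put $m=Bd$, and let ${\bf g}$ be the column vector with entries $t^B,\ell$. As $y$ lies in the Jacobson radical, $u$ is invertible modulo $t^B$, say $uu^*=1-\xi t^B$. Set
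$$\zeta=\xi t\cdot t^B+u^*\ell=t+u^*vy^d .$$
Then $(\zeta,y)=(t,y)$, so $\omega=-u^*v$ is invertible modulo $\zeta$. Moreover $t^B\equiv\omega^By^m$ modulo $\zeta$. Hence $y^m=\omega^*t^B+\xi'\zeta$ for some $\xi'$, where $\omega^*$ is an inverse of $\omega^B$ modulo $\zeta$. The matrix
$$N=\begin{pmatrix}\xi t&u^*\\ \omega^*+\xi'\xi t&\xi'u^*\end{pmatrix}
\quad\hbox{satisfies}\quad N{\bf g}=\begin{pmatrix}\zeta\\ y^m\end{pmatrix}.$$
Its determinant $\kappa=-u^*\omega^*$ is congruent to $\pm u^{B-1}v^{-B}$ modulo $(t,y)$.

In a $\bq$-algebra the sum of $1$ and a nilpotent element is a $j$-th power. So the hypothesis gives $\kappa\equiv\varepsilon w^j$ modulo $(t^j,y)=(\zeta^j,y)$, with $\varepsilon$ a unit of $C$. Let $\alpha$ be an inverse of $w^m$ modulo this ideal. For a suitable $\beta\in C$, the element
$$\Delta=\kappa^m\alpha^j-\beta\zeta^j$$
is congruent to $\varepsilon^m$ modulo $y$, and is therefore a unit.

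Consider the following deformation of $y{\bf g}$:
$$\Phi=y{\bf g}-\adj(N)\,{\bf e},\qquad {\bf e}=\begin{pmatrix}\rho\alpha\\ \rho^j\beta\end{pmatrix}.$$
The first entry of $N\Phi$ is $y\zeta-\kappa\rho\alpha$. The identity $\det({\bf g},\adj(N){\bf e})=\det(N{\bf g},{\bf e})$ gives $\det({\bf g},\Phi)=\rho\alpha y^m-\rho^j\beta\zeta$. Hence, modulo the two entries of $\Phi$,
$$\rho^j\kappa^m\alpha^j=\rho\alpha(\kappa\rho\alpha)^m\equiv\rho\alpha y^m\zeta^m\equiv\rho^j\beta\zeta^j .$$
So the ideal generated by these entries contains $\rho^j\Delta$, and thus $\rho^j$. \qed

The next theorem transfers equations from one hypersurface section $t=0$ of a variety to another hypersurface section $\phi=0$.

\begin{theorem}
Let $R$ be a regular ring containing $\bq$ and let $I$ be a prime ideal of height $c\geq 1$. Let $t\in R\setminus I$, and let $\phi$ belong to the Jacobson radical of $R$. Assume that $(R/I)_\phi$ and $(R/(I+tR))_\phi$ are regular domains. Let $g_1,\dots,g_c$, $p_1,\dots,p_{c-1}$ and $q$ be elements of $I$ such that
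\begin{enumerate}
\item[i)] $\rad(t,p_1,\dots,p_{c-1},q)=\rad(I+tR)$;
\item[ii)] $t,p_1,\dots,p_{c-1}$ are part of a regular system of parameters of $R_{\mathfrak p}$, for every prime $\mathfrak p\supset I+tR$ with $\phi\notin\mathfrak p$;
\item[iii)] in $R_t$, the elements $g_1,\dots,g_c$ generate $I_t$, and $p_i\in(g_1,\dots,g_i)+I_t^2$ for every $i$.
\end{enumerate}
Then $\rad(I+\phi R)=\rad(F_1,\dots,F_{c+1})$ for some $F_1,\dots,F_{c+1}\in R$. They can be chosen so that, for some integer $b\geq2$,
$$F_1\equiv t^bg_1+q^3\pmod{\phi^2},\qquad F_i=tg_i+p_{i-1}\quad(2\le i\le c).$$
\end{theorem}
\demo Define $F_2,\dots,F_c$ by the formula above, and put
$$T=R/(F_2,\dots,F_c),\qquad C=(1+IT_\phi)^{-1}T_\phi,\qquad D=C/IC=(R/I)_\phi.$$
The ideal $IC$ lies in the Jacobson radical of $C$. The proof has four steps.

\medskip\noindent{\bf $1^{st}$ step.} We describe $g_1$ and $q$ in $C$. Let $\mathfrak p\supset I$ be a prime of $R$ with $\phi\notin\mathfrak p$. As $D$ is regular, $I_{\mathfrak p}$ is generated by $c$ members of a regular system of parameters. If $t\notin\mathfrak p$, then $g_1,F_2,\dots,F_c$ generate $I_{\mathfrak p}$, by iii) and Nakayama's Lemma. If $t\in\mathfrak p$, then $F_i\equiv p_{i-1}$ modulo $\mathfrak pI$, so by ii) the elements $F_2,\dots,F_c$ are part of a minimal generating set of $I_{\mathfrak p}$. In both cases $T_{\mathfrak p}$ is regular and $IT_{\mathfrak p}$ is a non-zero principal ideal.

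Thus $C$ is regular, and it is a domain because $D$ is one. The $D$-module $IC/I^2C$ is invertible, and $g_1$ generates it wherever $t\ne0$. Since $t$ is a prime element of the regular domain $D$, the class of $g_1$ is $t^a$ times a generator, for some $a\ge0$. Lift this generator to $y\in IC$. Then
$$IC=yC,\qquad g_1\equiv t^ay\pmod{y^2}.$$
The ring $C/tC$ is also a regular domain, with $y$ as a prime element. By i), the radical of the ideal generated by $q$ in this ring is generated by $y$. Hence $q\equiv v_0y^n$ modulo $t$, where $n\ge1$ and $v_0$ is invertible modulo $t$. Both sides lie in the prime ideal $yC$, which does not contain $t$, so the congruence holds modulo $ty$. With $v=v_0^3$ and $d=3n-2$ we obtain
$$q^3\equiv vy^{d+2}\pmod{ty^3}.$$

\noindent{\bf $2^{nd}$ step.} We construct a first equation $f$. Choose $b\ge2$ such that $B=a+b$ is divisible by $d+1$, and put $j=Bd+1$. Then $\gcd(B-1,j)=\gcd(B-1,d+1)=1$, so there is $e\ge0$ with $e(B-1)\equiv B$ modulo $j$.

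The map $I^2R_\phi\to y^2C/y^3C$ is surjective. Hence there is $\eta\in\phi^2I^2$ with $\eta\equiv\phi^Mv^ey^2$ modulo $y^3C$, for some $M$. Define
$$f=t^bg_1+q^3+t\eta\in I.$$
By the first step and the inequality $b\geq 2$, in $C$ we have
$$f=y(t^B+y\ell),\qquad \ell=ut+vy^d,\qquad u\equiv\phi^Mv^e\pmod{(t,y)}.$$
Modulo $(t,y)$, the element $u^{B-1}v^{-B}$ is a power of the unit $\phi$ times a $j$-th power. By Lemma 3.3 the pair $(yt^B,y\ell)$ is obstructed in $C$.

\medskip\noindent{\bf $3^{rd}$ step.} We construct a second equation $G$. Let $J=(f,F_2,\dots,F_c)\subset I$. By iii) we have $I_t=J_t+I_t^2$, so a power of $t$ maps the module $I/J$ into $I\cdot(I/J)$. The determinant trick gives $G\in I$ and an integer $\nu$ with
$$(t^\nu-G)I\subset J.$$
After multiplying by a power of $t$ we may assume that $\nu=kB$ with $k\ge1$.

Suppose that a prime contains $J$ and $G$ but not $I$. Then it contains $t$, hence $p_1,\dots,p_{c-1},q$, and this contradicts i). Therefore $\rad(f,G)=\rad(IT)$ in $T$.

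\medskip\noindent{\bf $4^{th}$ step.} We show that $(f,G)$ is obstructed in $C$. Put $h=t^B+y\ell$. From $(t^{kB}-G)y\in yhC$ we get $G\equiv t^{kB}\equiv(-y\ell)^k$ modulo $h$. The difference $G-(-y\ell)^k$ also lies in the prime ideal $yC$, which does not contain $h$. Hence
$$G=(-y\ell)^k+\lambda f\qquad\hbox{for some }\lambda\in C.$$
Let $\Phi_1,\Phi_2\in C[\rho]$ have constant terms $yt^B,y\ell$ and generate an ideal containing a power of $\rho$. The polynomials
$$\tilde f=\Phi_1+y\Phi_2,\qquad\tilde G=(-\Phi_2)^k+\lambda\tilde f$$
have constant terms $f,G$, and $\rad(\tilde f,\tilde G)=\rad(\Phi_1,\Phi_2)$. So $(f,G)$ is obstructed.

Lemma 3.2 now provides $f',G'\in T$. Lifting them to $F_1\in f+\phi^2R$ and $F_{c+1}\in G+\phi^2R$ completes the proof. \qed

\section{Radical of a cuspidal projection}

\begin{theorem}
For every $r\ge1$, the variety $P_r\times0_5\subset K^{2r+7}$ is the zero set of $r+6$ polynomials with rational coefficients. Thus it is a set-theoretic complete intersection.
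\end{theorem}
\demo Let $R$ be the localization of
$$R_0=\bq[x_1,\dots,x_r,\ y_0,\dots,y_{r+1},\ t,\tau,z,\sigma]$$
at the multiplicative set $1+(\tau,\sigma)$. Then $\tau$ and $\sigma$ lie in the Jacobson radical of $R$. We use the abbreviations $x_0=\tau$ and $x_{r+1}=t$.

Let $I$ be the kernel of the map $R_0\to\bq[s,\tau,x_1,\dots,x_r]$ that fixes $\tau,x_1,\dots,x_r$ and sends
$$t\mapsto s^2+\tau^2,\qquad y_j\mapsto sx_j\ \ (0\le j\le r),\qquad y_{r+1}\mapsto s(s^2+\tau^2),\qquad z,\sigma\mapsto0.$$
Let $I'$ be the kernel of the map $R_0/tR_0\to\bq(i)[\sigma,\tau,x_1,\dots,x_r]$, where $i^2=-1$, that fixes $\sigma,\tau,x_1,\dots,x_r$ and sends
$$y_j\mapsto i\tau x_j\ \ (0\le j\le r),\qquad y_{r+1}\mapsto0,\qquad z\mapsto i\sigma^2.$$
These are primes of heights $r+4$ and $r+3$. We keep the same letters for their extensions to $R$ and to $R'=R/tR$, and we write $\bar I$ for the image of $I$ in $R'$.

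Both maps are finite, so the zero sets of $I$ and $I'$ are the images of the two parametrizations. Two facts follow. First, $V(I,\tau)=P_r\times0_4$, where $t=s^2$, $y_{r+1}=s^3$, and the four zero coordinates are $\tau,y_0,z,\sigma$. Second, since $t=0$ means $s=\pm i\tau$, we have
\begin{equation}
\rad(\bar I)=\rad(I'+\sigma R').
\end{equation}

We shall use the polynomials
$$h_j=y_j^2-x_j^2(t-\tau^2),\qquad l_j=\tau y_j-x_jy_0,\qquad k_j=\sigma^2y_j-\tau x_jz.$$
All of them belong to $I$, and their images in $R'$ belong to $I'$.

\medskip\noindent{\bf $1^{st}$ step.} We apply Theorem 3.4 to $I'\subset R'$, with $\tau$ and $\sigma$ in the roles of $t$ and $\phi$. Where $\sigma$ is invertible, the image of $z/\sigma^2$ is $i$. So $(R'/I')_\sigma$ is a localization of $\bq(i)[\sigma^{\pm1},\tau,x_1,\dots,x_r]$. This ring and its quotient by $\tau$ are regular domains. Take $q=h_0$ and
\begin{align*}
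(g_1,\dots,g_{r+3})&=(k_0,\ h_0,\ l_1,\dots,l_{r+1}),\\
(p_1,\dots,p_{r+2})&=(\sigma k_0+h_1^2,\ \ z^2+\sigma^4,\ \ \sigma k_1+h_2^2,\ \dots,\ \sigma k_r+h_{r+1}^2).
\end{align*}

Modulo $\tau$ we have $q\equiv y_0^2$ and $\sigma k_j+h_{j+1}^2\equiv\sigma^3y_j+y_{j+1}^4$. These equations force $y_0,y_1,\dots,y_{r+1}$ to vanish one after the other. Together with $z^2+\sigma^4=0$ they define $V(I',\tau)$, which proves i).

Let $\mathfrak p\supset I'+\tau R'$ be a prime with $\sigma\notin\mathfrak p$. Modulo $\tau$ and $\mathfrak p^2$, the $p_i$ are unit multiples of $y_0,\dots,y_r$ and $z^2+\sigma^4$. This proves ii).

After inverting $\tau$, the equations $k_0,l_1,\dots,l_{r+1}$ eliminate $z,y_1,\dots,y_{r+1}$, while $h_0=y_0^2+\tau^4$. So the $g_i$ generate $I'_\tau$. Condition iii) now follows from two identities in $R'$:
$$\tau^4(z^2+\sigma^4)=k_0^2-2\sigma^2y_0k_0+\sigma^4h_0,\qquad\tau k_j=\sigma^2l_j+x_jk_0.$$

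By Theorem 3.4 and (1), we have $\rad(\bar I)=\rad(F'_1,\dots,F'_{r+4})$. The elements $p_i$, $q^3$ and $\sigma^2$ all lie in $\bar I^2$, because $\sigma,z,h_j\in I$. The formulas in Theorem 3.4 therefore give
\begin{equation}
F'_1\equiv-\tau^{b+2}z,\qquad F'_2\equiv\tau h_0,\qquad F'_{j+2}\equiv\tau l_j\ \ (1\le j\le r+1)\pmod{\bar I^2}.
\end{equation}

\noindent{\bf $2^{nd}$ step.} We apply Theorem 3.4 to $I\subset R$, with the same $t$, with $\phi=\tau$, and with new elements $g_i,p_i,q$. The ideal $I_\tau$ is generated by $z,\sigma,h_0,l_1,\dots,l_{r+1}$, and $(R/I)_\tau$ is a localization of $\bq[s,\tau^{\pm1},x_1,\dots,x_r]$. Its quotient by $t=s^2+\tau^2$ is a non-zero localization of $\bq(i)[\tau^{\pm1},x_1,\dots,x_r]$. Both rings are regular domains.

By (2) we can lift $F'_1,\dots,F'_{r+3}$, in a different order, to elements $p_i\in I$ with
$$(p_1,\dots,p_{r+3})\equiv(\tau l_{r+1},\ \tau h_0,\ \tau l_1,\dots,\tau l_r,\ -\tau^{b+2}z)\pmod{I^2}.$$
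A power of $F'_{r+4}$ lies in $\bar I$; let $q\in I$ be a lift of this power. Condition i) is then the result of the first step. Condition ii) holds because $t,z,\sigma,h_0,l_1,\dots,l_{r+1}$ are $r+5$ elements that define a regular quotient of $R_\tau$ of codimension $r+5$.

For iii), put $\tilde s=y_{r+1}/t\in R_t$ and
$$\theta=\tilde s^{\,2}+\tau^2-t,\qquad\theta_j=y_j-x_j\tilde s\quad(0\le j\le r).$$
The following elements of $I$ generate $I_t$:
$$(g_1,\dots,g_{r+4})=(t\theta_0,\ t^2\theta,\ t\theta_1,\dots,t\theta_r,\ z,\ \sigma).$$
Condition iii) follows from the identities
$$l_{r+1}=-t\theta_0,\qquad h_0=\theta_0^2+2\tau\tilde s\theta_0+\tau^2\theta,\qquad l_j=\tau\theta_j-x_j\theta_0\quad(1\le j\le r).$$
We conclude that $\rad(I+\tau R)=\rad(F_1,\dots,F_{r+5})$.

\medskip\noindent{\bf $3^{rd}$ step.} After clearing denominators, the $F_i$ lie in $R_0$ and vanish on $P_r\times0_4$. There is $\omega\in1+(\tau,\sigma)$ such that they have no other common zero with $\omega\ne0$. Adjoin a variable $w$ and the equation $(1+w)\omega=1$. Since $\omega=1$ on $P_r\times0_4$, the resulting $r+6$ equations define $P_r\times0_5$. \qed

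The variety $P_r$ is universal for the operation of replacing a coordinate by its square and its cube.

\begin{corollary}
Let $Z\subset K^n\times K$ be defined by $r\geq1$ equations, and let $Z'\subset K^{n+2}$ be its image under $(a,s)\mapsto(a,s^2,s^3)$. Then $Z'\times0_5$ is defined by $r+6$ equations.
\end{corollary}
\demo Write the equations of $Z$ in the form $\alpha_j(a,s^2)+s\beta_j(a,s^2)$. A point $(a,u,v)$ belongs to $Z'$ if and only if there is $s$ with $u=s^2$, $v=s^3$ and $-\alpha_j(a,u)=s\beta_j(a,u)$ for all $j$. This says that
$$(u,\ v,\ \beta_1(a,u),\dots,\beta_r(a,u),\ -\alpha_1(a,u),\dots,-\alpha_r(a,u))\in P_r.$$
Substitute these expressions in the polynomials of Theorem 4.1. \qed

\begin{theorem}
Let $\hat X\to X\subset K^m$ be finite and bijective. Then $\gamma(X)\ge\gamma(\hat X)$.

More precisely, choose $s_1,\dots,s_\delta$ as in Theorem 2.3, and embed $\hat X$ in $K^{m+\delta}$ by the coordinates of $X$ and the $s_i$. If $\hat X$ is defined there by $r$ equations, then $X\times0_{7\delta}$ is defined by $r+6\delta$ equations.
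\end{theorem}
\demo We prove the second statement first. Let $X_i\subset K^{m+i}$ have coordinate ring $K[X][s_1,\dots,s_i]$, so that $X_0=X$ and $X_\delta=\hat X$. Suppose that $i\geq1$ and that $X_i\times0_e$ is defined by $r'$ equations. Apply Corollary 4.2 to the coordinate $s_i$.

The functions $s_i^2$ and $s_i^3$ are polynomials in the coordinates of $X_{i-1}$, and $X_i\to X_{i-1}$ is surjective. So the image $Z'$ is the graph of a polynomial map from $X_{i-1}\times0_e$ to $K^2$. An automorphism of the affine space takes this graph to $X_{i-1}\times0_{e+2}$. Hence $X_{i-1}\times0_{e+7}$ is defined by $r'+6$ equations. Descending induction on $i$ proves the second statement.

Now apply it to $X\times0_e$ with $e$ large. By Lemma 2.2 we may take $r=m+e+\delta-\gamma(\hat X)$. Then
$$\gamma(X)\ge(m+e+7\delta)-(r+6\delta)=\gamma(\hat X).$$
\qed

\begin{corollary}
Let $\hat X\to X\subset K^m$ be finite and bijective.
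\begin{enumerate}
\item[i)] If $\hat X$ is isomorphic to a set-theoretic complete intersection, for instance to $K^n$, then $X\times0_e$ is a set-theoretic complete intersection for all large $e$.
\item[ii)] If $\hat X$ is a local complete intersection, for instance smooth, then every point of $X$ has an affine neighbourhood isomorphic to a set-theoretic complete intersection.
\end{enumerate}
\end{corollary}
\demo Part i) follows from Theorem 4.3 and Lemma 2.2. For ii), the point of $\hat X$ over a given $x\in X$ has an affine neighbourhood $V$ isomorphic to a complete intersection. The morphism is a homeomorphism, so some principal open neighbourhood $U$ of $x$ has its preimage inside $V$. This preimage is a principal open subset of $V$, hence again isomorphic to a complete intersection. Apply i) to $U$. \qed

\section{The bounds are sharp}

In this section we compute the arithmetical rank for two families of toric ideals. Let $S\subset\bn^n$ be a finitely generated monoid and let $X_S$ be the variety with coordinate ring $K[S]$. A generating family $A$ of $m$ non-zero elements of $S$ embeds $X_S$ in $K^m$, with ideal $I_A$. Appending $e$ further elements of $S$ to $A$ replaces $X_S$ by $X_S\times0_e$, up to an automorphism of $K^{m+e}$.

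\begin{proposition}
Suppose that $\bn^n\setminus S$ consists of $\delta$ points. Let $A$ be obtained from a generating family of $S$ by appending at least $7\delta$ elements of $S$. Then $\ara(I_A)=h(I_A)$.
\end{proposition}
\demo Let the original family have $m$ elements. List the missing points ${\bf b}_1,\dots,{\bf b}_\delta$ so that their total degrees do not increase. Then $2{\bf b}_i$ and $3{\bf b}_i$ lie in $S\cup\{{\bf b}_1,\dots,{\bf b}_{i-1}\}$. So $K^n\to X_S$ is finite and bijective, and the monomials $s_i={\bf t}^{{\bf b}_i}$ have the property in Theorem 2.3.

Each unit vector occurs among the generators or among the ${\bf b}_i$. Thus $K^n$ is embedded in $K^{m+\delta}$ as a graph, defined by $m+\delta-n$ equations. By Theorem 4.3, $X_S\times0_{7\delta}$ is defined by $m+7\delta-n$ equations, and this number is its codimension. \qed

The next family shows that Theorem 4.3 can give the exact value for varieties that are far from being set-theoretic complete intersections.

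\begin{proposition}
Let $a,b\ge2$, and let $S'\subset\bn^a\times\bn^b$ be generated by the pairs of unit vectors $({\bf e}_i,{\bf e}_j)$. Let $S\subset S'$ be a finitely generated submonoid which contains all sufficiently large multiples of each of these pairs. If $A$ is obtained from a generating family of $S$ by appending sufficiently many elements of $S$, and $A$ has $m$ elements, then $\ara(I_A)=m-3$.
\end{proposition}
\demo Adjoin to $S$ the missing multiples of each pair in decreasing order. At each stage the new monomial has its square and its cube in the previous ring. So $X_{S'}\to X_S$ is finite and bijective.

The variety $X_{S'}$ consists of the $a\times b$ matrices of rank at most one. By \cite{BS} it is defined by $ab-3$ equations. Theorem 4.3 gives $\gamma(X_S)\ge3$.

Outside the origin, $X_{S'}$ is a $K^*$-bundle over $\mathbb P^{a-1}\times\mathbb P^{b-1}$. By the Gysin sequence, $H^3_c(X_{S'},\bz/l)$ is the quotient of $H^2(\mathbb P^{a-1}\times\mathbb P^{b-1},\bz/l)$ by the hyperplane class, so it is non-zero. A finite bijective morphism does not change this group. Lemma 2.4 gives $\gamma(X_S)\le3$, and Lemma 2.2 completes the proof. \qed

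Finally we return to the gradings studied in \cite{KMT}. Let ${\bf e}_0,\dots,{\bf e}_r$ be the unit vectors of $\bn^{r+1}$. The variety $P_r$ corresponds to the monoid $S_r=\bn^{r+1}\setminus\{{\bf e}_0\}$. By Theorem 4.1, we have $\ara(I_A)=h(I_A)$ as soon as $A$ has five elements besides the minimal generators of $S_r$.

\begin{proposition}
For $r\ge1$ and every generating family $A$ of $S_r$ we have $\ara_A(I_A)>h(I_A)$.
\end{proposition}
\demo Let $A$ have $m$ elements, and suppose that $m-r-1$ polynomials, all $A$-homogeneous, define $I_A$ up to radical. Divide the variables into three groups: the $m_0$ variables with degree in $\bn{\bf e}_0$; variables $x_1,\dots,x_r$ of degrees ${\bf e}_1,\dots,{\bf e}_r$; and the remaining variables $y_1,\dots,y_n$, where $n=m-m_0-r$.

An equation with degree in $\bn{\bf e}_0$ involves only the first group. Every other equation vanishes when all $x_j$ and $y_j$ are zero. The variety meets this coordinate subspace $K^{m_0}$ in a curve. Therefore at least $m_0-1$ equations are of the first kind, and at most $n$ are of the second.

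Let $D=K[s^2,s^3,x_1,\dots,x_r]$, and replace the variables of the first group by the corresponding powers of $s$. The equations of the first kind become zero. Those of the second kind define a quotient $C$ of $D[y_1,\dots,y_n]$ with $C_{\rm red}=K[S_r]$. So $C$ is finite over $D$, and it is presented by at most $n$ equations in $n$ variables. Such an algebra is flat \cite[Tag 00SW]{St}, hence locally free of some rank $\mu\ge1$.

Let $E$ be the fraction field of $D$. Then $C\otimes_DE$ is a local Artinian ring with residue field $E$. An element of $C$ that maps to $sx_1\in K[S_r]$ therefore has trace $\mu sx_1$. This trace must belong to $D$, which is false in characteristic zero. \qed

\begin{remark}{\rm
In every dimension at least two, the monoids $S_r$ thus give toric ideals with
$$h(I_A)=\ara(I_A)<\ara_A(I_A).$$
Appending generators never removes the second inequality. So Theorem 4.3 has no analogue for the $A$-homogeneous arithmetical rank, and the perturbations of Section 3 cannot be replaced by $A$-homogeneous ones.}
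\end{remark}

\begin{remark}{\rm
We do not know whether $\ara(X\times0_1)=\ara(X)+1$ holds for every algebraic set $X$. A positive answer would remove the additional variables from all the results above.}
\end{remark}

\end{document}
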